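\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\CDP}{C_{\mathrm{DP}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{Writing on Dirty Paper Without Loss:\\ Gaussian, Exponential, and Log-Gamma Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the memoryless additive-noise channels on which interference known noncausally to the transmitter causes no loss in capacity. The input cost is arbitrary. We assume only that the interference-free capacity is positive, finite, and attained, and that the logarithm of the noise density is integrable over some interval. We show that there are exactly three families of such channels: the noise must be Gaussian, exponential, or log-gamma, with a matching input constraint. In particular, we find the dirty-paper capacity of the mean-constrained exponential-noise channel at every signal-to-noise ratio and for every interference. We also show that the two non-Gaussian families give Wyner--Ziv problems without rate loss.
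\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{riting on dirty paper} \cite{costa} is the problem of communicating in the presence of noise and of an additive interference that is revealed in advance to the transmitter, but not to the receiver. It underlies both multiple-antenna broadcasting and information embedding \cite{ksm}.

Gel'fand and Pinsker \cite{gp} found the capacity of discrete memoryless channels with such state information. Costa \cite{costa} then showed that, when the noise and the interference are Gaussian and the input is limited in power, the capacity is the same as if there were no interference. Gaussianity of the interference was shown to be unnecessary by Cohen and Lapidoth \cite{cl} and by Erez, Shamai, and Zamir \cite{esz}. These extensions keep the noise Gaussian.

Much less is known for other noise. Cohen and Zamir \cite{cz} constructed noise distributions for which nearly all of the capacity is lost, and lower bounds for general noise were derived in \cite{bys}. Monemizadeh \emph{et al.} \cite{mhhs} studied exponential noise under a mean constraint. This channel models energy modulation \cite{martinez}, and its capacity without interference was found by Verd\'u \cite{verdu}. For exponentially distributed interference, \cite{mhhs} gives upper and lower bounds that are reported to meet at high signal-to-noise ratio (SNR). To our knowledge, this capacity has remained unknown at finite SNR. So has the answer to the general question: for which noise distributions and input constraints does Costa's theorem hold?

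In this work, we answer this question for real-valued memoryless channels under mild assumptions. Costa's theorem holds for Gaussian noise with a quadratic cost, for exponential noise with a one-sided linear cost, and for log-gamma noise with the cost $e^x-1-x$. It holds in no other case, apart from affine changes of variables and changes of the cost that preserve the optimal input. On every other channel, independent and identically distributed (i.i.d.) Gaussian interference of any positive variance already causes a strict loss. The codes for the two new families are nonlinear.

As examples, we show that the upper bound of \cite{mhhs} is the capacity at every SNR, and we compute the capacity of a channel with multiplicative gamma noise. We also extend the absence of rate loss in Gaussian Wyner--Ziv coding \cite{wz,wyner,pcr} to the two new families.

Several of our tools come from earlier work. A normalized power of the noise density, reached by adding an independent input to the noise, serves as the entropy-maximizing output in \cite[Lemma~2 and Assumption~1]{blw}; we use it in the same role. The independence properties behind our codes are classical \cite{lukacs,ferguson64}, and also underlie Burke-type theorems for queues and polymers \cite{seppalainen}. The functional equation in our converse is related to those for location families with a one-dimensional sufficient statistic, where normal and log-gamma laws likewise appear \cite{ferguson62,pfanzagl}; see also \cite{mattner}, which works with locally integrable log-densities. Our equation involves two different functions, one of which need not be integrable, and we solve it directly. The Poisson codebooks are those of \cite{le,la}.

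Section~\ref{sec:setup} describes the model and the three families. Section~\ref{sec:necessary} proves that no other channel is lossless, and Section~\ref{sec:sufficient} that these families are. Section~\ref{sec:examples} gives examples, Section~\ref{sec:wz} treats the source coding problem, and Section~\ref{sec:conclusion} lists some questions that remain open.

\section{Problem Setup}\label{sec:setup}

We write $X^n=(X_1,\dots,X_n)$ and $S_i^n=(S_i,\dots,S_n)$, and $X\sim f$ if $X$ has the probability density function (PDF) $f$. For a function $f$ on $\R$, we let $\tau_xf=f(\cdot-x)$ and $f^{\times n}(y^n)=\prod_i f(y_i)$, and $\|f\|$ denotes its $L^1$ norm. Functions that agree almost everywhere are identified. Information is measured in nats.

The channel is
\begin{equation}
Y_i=X_i+S_i+Z_i,\qquad i=1,\dots,n,
\end{equation}
where the noise $\{Z_i\}$ is i.i.d.\ with PDF $p$. The message $M$ is uniform on a finite set $\cM$. The message, the interference $\{S_i\}$, and the noise are independent. The encoder maps $(M,S^n)$ to $X^n$, and the decoder maps $Y^n$ to a guess of $M$.

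Given a Borel cost function $c\colon\R\to[0,\infty]$ and a budget $\sB\in[0,\infty)$, the code must satisfy
\begin{equation}\label{eq:cost}
\frac1n\sum_{i=1}^n\E[c(X_i)]\le\sB .
\end{equation}
Peak constraints are included, since $c$ may be infinite. The supremum of the rates achievable with vanishing average error probability is denoted $\CDP$.

We call a random variable $X$ \emph{admissible} if $\E[c(X)]\le\sB$. The capacity without interference is
\begin{equation}\label{eq:C}
C=\sup I(X;X+Z),
\end{equation}
the supremum being over admissible $X$ independent of $Z\sim p$. Revealing $S^n$ to the decoder shows that $\CDP\le C$. The channel is \emph{lossless} if $\CDP=C$ for every interference process.

\begin{assumption}\label{as}
\begin{enumerate}
\item The function $\ln p$ is integrable over some nonempty open interval.
\item We have $0<C<\infty$, and the supremum in \eqref{eq:C} is attained by some $X^*$.
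\end{enumerate}
\end{assumption}

Part 1) holds, for instance, if $p$ is continuous and positive at a single point. Let $q$ denote the PDF of $X^*+Z$. The admissible distributions form a convex set, so the saddle-point theorem for mutual information \cite[Ch.~5]{pw} gives
\begin{equation}\label{eq:saddle}
\E\bigl[D(\tau_Xp\,\|\,q)\bigr]\le C\quad\text{for every admissible }X.
\end{equation}

We now introduce the three families. Each is specified by a function $\rho$ and, for $\gamma\in(0,1)$, a map $t_\gamma$:
\begin{align}
\rho(z)&=z^2/2, & t_\gamma(s)&=\gamma s;\label{eq:G}\\
\rho(z)&=\begin{cases}z,&z\ge0\\ \infty,&z<0,\end{cases} & t_\gamma(s)&=\max\{s,0\};\label{eq:Ex}\\
\rho(z)&=e^z-1-z, & t_\gamma(s)&=-\ln(1-\gamma+\gamma e^{-s}).\label{eq:LG}
\end{align}
For $k>0$, define the PDF $p_k=e^{-k\rho}/N_k$, where $N_k$ is a normalizing constant. In \eqref{eq:G} it is Gaussian of variance $1/k$, and in \eqref{eq:Ex} it is exponential of mean $1/k$. In \eqref{eq:LG} it is \emph{log-gamma}: the PDF of the logarithm of a gamma variable of shape $k$ and mean $1$.

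For $Z\sim p_k$, put
\begin{equation}
\mu_k=\E[\rho(Z)],\qquad h_k=h(Z)=k\mu_k+\ln N_k .
\end{equation}
In the three cases $\mu_k$ equals $1/(2k)$, $1/k$, and $\ln k-\psi(k)$, where $\psi$ is the digamma function. It decreases strictly from $\infty$ to $0$. Since $\dd h_k/\dd k=k\,\dd\mu_k/\dd k$, the entropy $h_k$ is also strictly decreasing.

\begin{lemma}\label{lem:family}
Fix one of the three families, let $0<l<k$, and put $\gamma=l/k$. Let $V\sim p_{k-l}$ and $W\sim p_l$ be independent, and let $b$ be the PDF of $T=V-W$. Then the following hold.
\begin{enumerate}
\item For all $v,s\in\R$,
\begin{equation}\label{eq:key}
p_{k-l}(v)\,p_l(v-s)=b(s)\,p_k\bigl(v-t_\gamma(s)\bigr).
\end{equation}
\item The variable $Z=V-t_\gamma(T)$ has PDF $p_k$ and is independent of $T$. Hence the input
\begin{equation}
X_{k,l}=t_\gamma(T)-T
\end{equation}
is independent of $Z$, and $X_{k,l}+Z=W\sim p_l$.
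\item We have $\E[\rho(X_{k,l})]=\mu_l-\mu_k$ and, for all $x\in\R$,
\begin{equation}\label{eq:div}
D(\tau_xp_k\|p_l)=h_l-h_k+l\bigl(\rho(x)-\mu_l+\mu_k\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
A direct computation gives
\begin{equation}
(1-\gamma)\rho(v)+\gamma\rho(v-s)=\rho\bigl(v-t_\gamma(s)\bigr)+g(s),
\end{equation}
where $g(s)$ equals $\gamma(1-\gamma)s^2/2$, $t_\gamma(s)-\gamma s$, and $\gamma s-t_\gamma(s)$ in the three cases. For fixed $s$, the left-hand side of \eqref{eq:key} is therefore a multiple of $p_k(v-t_\gamma(s))$. Integrating over $v$ identifies the multiple as $b(s)$. This proves 1). Since \eqref{eq:key} is the joint PDF of $(V,T)$, it also proves 2).

In each family,
\begin{equation}\label{eq:additive}
\E[\rho(x+Z)]=\rho(x)+\mu_k,\qquad x\in\R;
\end{equation}
here we use $\E[Z]=0$ in \eqref{eq:G} and $\E[e^Z]=1$ in \eqref{eq:LG}. Averaging \eqref{eq:additive} over $X_{k,l}$ gives the first claim of 3). The second follows from \eqref{eq:additive} and $D(\tau_xp_k\|p_l)=-h_k+l\,\E[\rho(x+Z)]+\ln N_l$.
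\end{IEEEproof}

For $\sigma\ne0$, we may replace $Z$, $X$, and $S$ by $\sigma Z+z_0$, $\sigma X+x_0$, and $\sigma S$, and transform the cost accordingly. Such an \emph{affine change of variables} affects neither $C$ nor $\CDP$.

\begin{definition}\label{def}
The channel is \emph{matched} if, after an affine change of variables, the following hold for one of the three families and some $0<l<k$:
\begin{enumerate}
\item $p=p_k$;
\item $X_{k,l}$ is admissible;
\item every admissible $X$ satisfies $\E[\rho(X)]\le\mu_l-\mu_k$.
\end{enumerate}
\end{definition}

In particular, noise $p_k$ with cost $c=\rho$ is matched for every $\sB>0$: choose $l$ so that $\mu_l-\mu_k=\sB$.

\section{A Necessary Condition for Losslessness}\label{sec:necessary}

Our first theorem says that an unmatched channel loses capacity to every i.i.d.\ interference with a positive PDF.

\begin{theorem}\label{thm:necessary}
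Let Assumption~\ref{as} hold, and let $\{S_i\}$ be i.i.d.\ with a PDF $\nu$ that is positive almost everywhere. If $\CDP=C$, then the channel is matched.
\end{theorem}

The proof uses three lemmas. The first two turn good codes into an exact solution of an equation like \eqref{eq:key}, and the third solves that equation.

Let $r=\nu*q$. This PDF is positive everywhere. It is also lower semicontinuous, being the increasing limit of the continuous functions $\min\{\nu,j\}*q$. Hence it is bounded away from zero on compact sets. Define
\begin{equation}
\cK=\{\beta\,\tau_tp:\ \beta\ge0,\ t\in\R\}.
\end{equation}
This set is closed in $L^1$. Indeed, if $\beta_j\tau_{t_j}p\to f\neq0$, then $\beta_j\to\|f\|$, and $\{t_j\}$ is bounded because the mass cannot escape to infinity.

For a PDF $m$, define
\begin{equation}
\Delta(m)=\int_\R\nu(s)\inf_{f\in\cK}\Bigl\|\frac mr\,\tau_sq-f\Bigr\|\,\dd s .
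\end{equation}
Since $\int\nu(s)q(y-s)\,\dd s=r(y)$, we have
\begin{equation}\label{eq:lip}
0\le\Delta(m)\le1,\qquad|\Delta(m)-\Delta(m')|\le\|m-m'\| .
\end{equation}

\begin{lemma}\label{lem:single}
Under the hypotheses of Theorem~\ref{thm:necessary}, including $\CDP=C$, for every $\epsilon>0$ there is a triple $(U,S,X)$, independent of $Z\sim p$, such that $Y=X+S+Z$ satisfies
\begin{equation}\label{eq:single}
\|p_Y-r\|\le\sqrt{2\epsilon},\qquad \E\bigl[\Delta\bigl(p_{Y|U}(\cdot|U)\bigr)\bigr]\le4\sqrt\epsilon .
\end{equation}
\end{lemma}

\begin{IEEEproof}
By Fano's inequality, there is a code, of some length $n$, with
\begin{equation}\label{eq:fano}
I(M;Y^n)\ge n(C-\epsilon),\qquad H(M|Y^n)\le n\epsilon .
\end{equation}
Put $W_i=X_i+Z_i$ and, as in \cite{gp}, $U_i=(M,Y^{i-1},S_{i+1}^n)$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Let $U=(J,U_J)$, and let $S,X,Z,W,Y$ denote the $J$th components of the corresponding sequences. Then $Z$ is independent of $(U,S,X)$, and $X$ is admissible by \eqref{eq:cost}.

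We first show that $(S,W)$ is close to $\nu\times q$. By \eqref{eq:saddle},
\begin{align}
nC&\ge\sum_{i=1}^n\E\bigl[D(\tau_{X_i}p\,\|\,q)\bigr]\nonumber\\
&=I(M;W^n|S^n)+D\bigl(P_{S^n,W^n}\|\nu^{\times n}\times q^{\times n}\bigr).
\end{align}
Since $M$ is independent of $S^n$, we have $I(M;W^n|S^n)=I(M;Y^n|S^n)\ge I(M;Y^n)$. Thus \eqref{eq:fano} gives
\begin{equation}\label{eq:block}
D\bigl(P_{S^n,W^n}\|\nu^{\times n}\times q^{\times n}\bigr)\le n\epsilon .
\end{equation}
The reference distribution is a product, so the chain rule and convexity give $D(P_{S,W}\|\nu\times q)\le\epsilon$. The first bound in \eqref{eq:single} follows by Pinsker's inequality.

We next consider the distribution of $S$ given $(U,Y)$. Let
\begin{equation}
\kappa(s|y)=\frac{\nu(s)\,q(y-s)}{r(y)} .
\end{equation}
In the variables $(s^n,y^n)$, the reference PDF in \eqref{eq:block} is $\prod_ir(y_i)\kappa(s_i|y_i)$. Therefore
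\begin{align}
2n\epsilon&\ge I(M;S^n|Y^n)+\E\Bigl[D\Bigl(P_{S^n|Y^n}\Big\|\prod_i\kappa(\cdot|Y_i)\Bigr)\Bigr]\label{eq:p1}\\
&=\sum_{i=1}^n\E\bigl[D\bigl(P_{S_i|M,Y^n,S_{i+1}^n}\big\|\kappa(\cdot|Y_i)\bigr)\bigr]\label{eq:p2}\\
&\ge n\,\E\bigl[D\bigl(P_{S|U,Y}\big\|\kappa(\cdot|Y)\bigr)\bigr],\label{eq:post}
\end{align}
where \eqref{eq:p1} follows by \eqref{eq:fano} and \eqref{eq:block}; \eqref{eq:p2} by the chain rule; and \eqref{eq:post} by convexity, on dropping $Y_{i+1}^n$ from the conditioning.

We now bound $I(X;W|U,S)$. Every mutual information in the following telescoping sum is at most $H(M)$, hence finite, and $I(M;S^n)=0$:
\begin{align}
I(M;Y^n)&=\sum_{i=1}^n\bigl(I(M;Y^i,S_{i+1}^n)-I(M;Y^{i-1},S_i^n)\bigr)\nonumber\\
&\le\sum_{i=1}^nI(M;Y_i|Y^{i-1},S_i^n)\nonumber\\
&\le\sum_{i=1}^nI(U_i;W_i|S_i)\le n\,I(U;W|S).
\end{align}
On the other hand,
\begin{align}
I(U;W|S)+I(X;W|U,S)&\le I(U,S,X;W)\nonumber\\
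&=I(X;W)\le C .
\end{align}
Together with \eqref{eq:fano}, these give
\begin{equation}\label{eq:det}
\E\bigl[D(\tau_Xp\,\|\,p_{W|U,S})\bigr]=I(X;W|U,S)\le\epsilon .
\end{equation}

Finally, let $m_u=p_{Y|U}(\cdot|u)$. By \eqref{eq:post}, for almost every $u$ the pair $(S,Y)$ has a conditional PDF $f_u(s,y)$; denote its first marginal by $f_u(s)$. The triangle inequality gives
\begin{align}
\Delta(m_u)&\le\iint\bigl|m_u(y)\kappa(s|y)-f_u(s,y)\bigr|\,\dd y\,\dd s\nonumber\\
&\quad+\int f_u(s)\inf_{x\in\R}\bigl\|p_{W|U,S}(\cdot|u,s)-\tau_xp\bigr\|\,\dd s .
\end{align}
We average over $u$ and apply Pinsker's and Jensen's inequalities. The first term contributes at most $\sqrt{4\epsilon}$ by \eqref{eq:post}, and the second at most $\sqrt{2\epsilon}$ by \eqref{eq:det}. This proves the second bound in \eqref{eq:single}.
\end{IEEEproof}

We call a function on $\R$ \emph{log-affine} if it equals $Ke^{\theta y}$ for some $K>0$ and $\theta\in\R$.

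\begin{lemma}\label{lem:limit}
Under the same hypotheses, there is a PDF $m$ such that $\Delta(m)=0$ and $m/r$ is not log-affine.
\end{lemma}

\begin{IEEEproof}
Apply Lemma~\ref{lem:single} along a sequence $\epsilon\downarrow0$. The distributions of $Y$ converge, so those of $X+S=Y-Z$ are tight. The latter are the means of the random probability measures $\Theta=P_{X+S|U}(\cdot|U)$. By Markov's inequality and Prokhorov's theorem, the laws of $\Theta$ are then tight on the space of probability measures with the weak topology.

The map $\vartheta\mapsto\vartheta*p$ is continuous from that space to $L^1$. For continuous compactly supported $p$ this follows from pointwise convergence and Scheff\'e's lemma, and for general $p$ by approximation in $L^1$. Hence, along a subsequence, $p_{Y|U}(\cdot|U)=\Theta*p$ converges in distribution, in $L^1$, to a random PDF $\mathsf m$. By \eqref{eq:lip} and \eqref{eq:single},
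\begin{equation}\label{eq:mean}
\E[\Delta(\mathsf m)]=0,\qquad\E\int_{\mathcal A}\mathsf m=\int_{\mathcal A}r
\end{equation}
for every Borel set $\mathcal A$.

Suppose the lemma is false. Then, almost surely, $\mathsf m(y)=Ke^{\theta y}r(y)$ for some random $K>0$ and $\theta$. By \eqref{eq:mean}, $\E[Ke^{\theta y}]=1$ for almost every $y$. Strict convexity in $y$ forces $\theta=0$ almost surely, so $\mathsf m=r$ and $\Delta(r)=0$. Since $\cK$ is closed, $q$ is a translate of $p$. The characteristic function of $X^*$ then has modulus one near the origin. Thus $X^*$ is deterministic and $C=0$, contrary to Assumption~\ref{as}.
\end{IEEEproof}

\begin{lemma}\label{lem:equation}
Let $p$ and $q$ be PDFs, with $\ln p$ integrable over some nonempty open interval. Let $a\ge0$ be locally integrable, not zero, and not log-affine. Suppose that $a\,\tau_sq\in\cK$ for almost every $s$. Then, for one of the three families, there are $\sigma\ne0$, $z_0,w_0\in\R$, and $k,l>0$ such that $Z\sim p$ and $W\sim q$ satisfy
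\begin{equation}
\sigma Z+z_0\sim p_k,\qquad\sigma W+w_0\sim p_l .
\end{equation}
\end{lemma}

Lemma~\ref{lem:equation} is proved in Appendix~\ref{app:equation}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:necessary}]
Take $m$ from Lemma~\ref{lem:limit} and put $a=m/r$. This function is locally integrable, because $r$ is bounded away from zero on compact sets. Since $\Delta(m)=0$, $\nu$ is positive almost everywhere, and $\cK$ is closed, we have $a\,\tau_sq\in\cK$ for almost every $s$.

By Lemma~\ref{lem:equation}, after an affine change of variables, $Z\sim p_k$ and $X^*+Z\sim p_l$. This gives part 1) of Definition~\ref{def}. It also gives $C=h_l-h_k$, so $l<k$ because $C>0$.

In the three families, the characteristic function of $p_k$ at $u$ is $e^{-u^2/(2k)}$, $k/(k-iu)$, and $k^{-iu}\Gamma(k+iu)/\Gamma(k)$. None of these has a real zero. Since both $X^*+Z$ and $X_{k,l}+Z$ have PDF $p_l$, the inputs $X^*$ and $X_{k,l}$ have the same distribution. This gives part 2). Part 3) follows on substituting \eqref{eq:div} into \eqref{eq:saddle}.
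\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:necessary} needs some condition on the interference. If the noise is uniform on $[0,1]$ and the input is restricted to $\{0,3\}$, then the channel is not matched. Yet $\CDP=C=\ln2$ for every interference confined to $[0,1]$.
\end{remark}

\section{Sufficiency of the Condition}\label{sec:sufficient}

We now prove the reverse implication, with no assumption on the interference.

\begin{theorem}\label{thm:sufficient}
If the channel is matched, then, for every interference process,
\begin{equation}
\CDP=C=h_l-h_k .
\end{equation}
This remains true if every transmitted sequence must satisfy $\frac1n\sum_ic(x_i)\le\sB$. Consequently, under Assumption~\ref{as}, a channel is lossless if and only if it is matched.
\end{theorem}

We first recall the Poisson functional representation \cite{le,la}. Let $\Phi$ be a Poisson process on $\R^n\times(0,\infty)$ with Lebesgue intensity, and let $f$ be a PDF on $\R^n$. The \emph{$f$-score} of a point $(u,\xi)$ is $\xi/f(u)$, which is infinite if $f(u)=0$. By the mapping theorem, the pairs $(u,\xi/f(u))$ with finite score form a Poisson process of intensity $f(u)\,\dd u\,\dd\xi$. Hence the smallest score is exponential of mean one. The first coordinate of the point that attains it has PDF $f$ and is independent of that score.

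\begin{IEEEproof}[Proof of Theorem~\ref{thm:sufficient}]
By \eqref{eq:div} and part 3) of Definition~\ref{def}, every admissible $X$ satisfies
\begin{equation}
I(X;X+Z)\le\E\bigl[D(\tau_Xp_k\|p_l)\bigr]\le h_l-h_k .
\end{equation}
Thus $\CDP\le C\le h_l-h_k$, and it remains to achieve $h_l-h_k$.

Assign independent Poisson processes $\Phi_m$ to the messages $m\in\cM$. The encoder scores the points of $\Phi_M$ with the PDF $u\mapsto b^{\times n}(S^n-u)$. Let $\Xi$ be the smallest score, and $U^n$ the first coordinate of the point attaining it. The encoder sends
\begin{equation}\label{eq:encoder}
X_i=t_\gamma(T_i)-T_i,\qquad\text{where }T_i=S_i-U_i .
\end{equation}
The decoder scores the points of all the processes with the PDF $u\mapsto p_{k-l}^{\times n}(Y^n-u)$. It outputs the message whose process contains the smallest score.

Condition on any values of $M$ and $S^n$. Then $T^n$ is i.i.d.\ with PDF $b$, and $T^n$, $\Xi$, and $Z^n$ are independent. Put
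\begin{equation}
V_i=Y_i-U_i=t_\gamma(T_i)+Z_i,\qquad W_i=X_i+Z_i=V_i-T_i .
\end{equation}
The quadruples $(T_i,Z_i,V_i,W_i)$ are i.i.d.\ and distributed as in Lemma~\ref{lem:family}. The decoder gives the encoder's point the score $\Xi e^{-\imath}$, where, by \eqref{eq:key},
\begin{equation}\label{eq:density}
\imath=\sum_{i=1}^n\ln\frac{p_{k-l}(V_i)}{b(T_i)}=\sum_{i=1}^n\ln\frac{p_k(Z_i)}{p_l(W_i)} .
\end{equation}
The process of any other message is independent of $(Y^n,\Xi,\imath)$, so its smallest score is exponential of mean one and independent of $(\Xi,\imath)$. The union bound, followed by Jensen's inequality in $\Xi$, bounds the error probability by
\begin{equation}\label{eq:error}
\E\bigl[\min\{1,|\cM|\,\Xi e^{-\imath}\}\bigr]\le\E\bigl[\min\{1,|\cM|e^{-\imath}\}\bigr].
\end{equation}
By the law of large numbers, $\imath/n\to h_l-h_k$ in probability. Hence \eqref{eq:error} tends to zero at every rate below $h_l-h_k$.

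We next enforce the cost constraint. The inputs \eqref{eq:encoder} are i.i.d.\ copies of the admissible variable $X_{k,l}$. If $c(X_{k,l})\le\sB$ almost surely, the constraint holds almost surely; let $x_1$ be any input with $c(x_1)\le\sB$. Otherwise there is an $x_1$ with $c(x_1)<\sB$, and we append $\lceil\delta n\rceil$ channel uses with input $x_1$, where $\delta>0$ is arbitrarily small. In both cases the average cost of the sequence is at most $\sB$ with probability tending to one. When it is not, the encoder sends $x_1$ throughout.

The error probability, averaged over the Poisson processes, still tends to zero. Fixing a realization of these processes that is no worse than the average gives a deterministic code. The last claim of the theorem follows by applying Theorem~\ref{thm:necessary} to i.i.d.\ Gaussian interference.
\end{IEEEproof}

\begin{remark}
The sum in \eqref{eq:density} is the information density of the channel without interference, and \eqref{eq:error} holds for each value of $S^n$. With shared randomness, the result therefore extends to arbitrary individual interference sequences.
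\end{remark}

\section{Examples}\label{sec:examples}

For the family \eqref{eq:G}, the encoder \eqref{eq:encoder} gives $(1-\gamma)U=X+(1-\gamma)S$, which is Costa's auxiliary variable. We now turn to other noise distributions.

\subsection{Exponential noise}

Let the noise be exponential of mean $m_z$, and let the input be nonnegative with mean at most $m_x>0$. This is \eqref{eq:Ex} with $c=\rho$, $k=1/m_z$, and $l=1/(m_x+m_z)$. By Theorem~\ref{thm:sufficient},
\begin{equation}\label{eq:expcap}
\CDP=\ln\Bigl(1+\frac{m_x}{m_z}\Bigr)
\end{equation}
for every interference process. The upper bound of \cite{mhhs} is thus tight for all values of the parameters.

The lower bound in \cite{mhhs} takes $U=X+S$, so that the input cancels the interference. Our encoder \eqref{eq:encoder} instead sends $X=\max\{U-S,0\}$, so that
\begin{equation}
Y=\max\{U,S\}+Z .
\end{equation}
It raises the interference to the level $U$ when possible, and stays silent otherwise.

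\subsection{Multiplicative gamma noise}

Consider the channel $\tilde Y=\tilde X\tilde S\tilde Z$ on the positive reals. Here $\tilde Z$ is gamma distributed with shape $k$ and mean $1$, and the gain $\tilde S$ is known only to the transmitter. Let the cost be $\tilde x-1-\ln\tilde x$, the Itakura--Saito distance from $\tilde x$ to $1$. Taking logarithms gives \eqref{eq:LG} with $c=\rho$, and
\begin{equation}
h_k=\ln\Gamma(k)+k-k\psi(k).
\end{equation}
For $\sB>0$, let $l\in(0,k)$ be the unique solution of
\begin{equation}
\ln l-\psi(l)-\ln k+\psi(k)=\sB .
\end{equation}
Whatever the gain process, Theorem~\ref{thm:sufficient} gives
\begin{equation}
\CDP=\ln\frac{\Gamma(l)}{\Gamma(k)}+l-k-l\psi(l)+k\psi(k).
\end{equation}

\subsection{Channels with a strict loss}

Let part 2) of Assumption~\ref{as} hold, and let the interference be i.i.d.\ Gaussian of any positive variance. If the noise is Laplace, uniform, Cauchy, or gamma with shape other than one, then Theorem~\ref{thm:necessary} gives $\CDP<C$, whatever the cost function.

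The input $X_{k,l}$ is unbounded and not discrete in all three families. Hence, for every noise satisfying part 1) of Assumption~\ref{as}, a bounded or countable input alphabet also forces $\CDP<C$. So does Gaussian noise with nonnegative inputs, since $X_{k,l}$ is then Gaussian.

\section{Source Coding With Side Information}\label{sec:wz}

Lemma~\ref{lem:family} also applies to the Wyner--Ziv problem \cite{wz}. Fix one of the three families. An encoder observes $Y_i=S_i+W_i$, where $\{W_i\}$ is i.i.d.\ with PDF $p_l$ and independent of an arbitrary process $\{S_i\}$. It sends a message from $\cM$ to a decoder, which knows $S^n$ and produces $\hat Y^n$. A rate is \emph{achievable at distortion $\mathsf D$} if, for every $\delta>0$, there are codes of that rate for which
\begin{equation}\label{eq:excess}
\lim_{n\to\infty}\mathbb P\Bigl\{\frac1n\sum_{i=1}^n\rho(Y_i-\hat Y_i)>\mathsf D+\delta\Bigr\}=0 .
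\end{equation}

\begin{proposition}\label{prop:wz}
Let $0<\mathsf D<\mu_l$, and let $k>l$ satisfy $\mu_k=\mathsf D$. The infimum of the rates achievable at distortion $\mathsf D$ is $h_l-h_k$, whether or not the encoder also knows $S^n$.
\end{proposition}

The proof is in Appendix~\ref{app:wz}.

\begin{remark}
The Gaussian case is known \cite{wyner,pcr}. In the exponential case, the rate is Verd\'u's rate-distortion function for one-sided error \cite{verdu}. The log-gamma case describes gamma variables, with scales known to the decoder, under Itakura--Saito distortion.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

The three families share the property \eqref{eq:key}: a weighted geometric mean of two translates of the noise PDF is a multiple of a third translate. This property lets the encoder choose an input for which the receiver sees the same noise shape at every value of the interference. Costa's linear scheme is the case in which the third translate depends linearly on the other two.

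Theorem~\ref{thm:necessary} relies on compactness and gives no numerical bound on $C-\CDP$ for unmatched channels. We also do not know whether part 1) of Assumption~\ref{as} can be dropped. It excludes only densities whose logarithm is integrable over no interval at all.

For source coding, we have not proved that the three families are the only ones without rate loss. The classification for vector channels also remains open, since Appendix~\ref{app:equation} uses the structure of open sets and closed subgroups of the real line.

\appendices

\section{Proof of Lemma~\ref{lem:equation}}\label{app:equation}

There is a set $\cD\subseteq\R$, whose complement has measure zero, such that for each $s\in\cD$
\begin{equation}\label{eq:FE}
a(y)\,q(y-s)=\beta(s)\,p\bigl(y-t(s)\bigr)\quad\text{for almost every }y .
\end{equation}
Put $\cD_+=\{s\in\cD:\beta(s)>0\}$ and $x(s)=t(s)-s$. The set $\cD_+$ is nonempty, because $\int\beta=\int a>0$. No regularity of $t$ is assumed.

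\subsection{Where the logarithms are integrable}

For a measurable $f\ge0$, let $\cO_f$ be the open set of points near which $\ln f$ is integrable. If $f$ and $g$ are locally integrable, then $\cO_{fg}=\cO_f\cap\cO_g$. Indeed, near a point of $\cO_{fg}$ we have $\ln(fg)-g\le\ln f\le f$, and likewise for $g$; the other inclusion is clear. So, for $s\in\cD$,
\begin{equation}\label{eq:sets}
\cO_a\cap(\cO_q+s)=\begin{cases}\cO_p+t(s),&s\in\cD_+\\ \emptyset,&s\notin\cD_+ .\end{cases}
\end{equation}
By hypothesis $\cO_p\ne\emptyset$, hence $\cO_a$ and $\cO_q$ are nonempty.

Suppose that a component of one of $\cO_a,\cO_q$ has a finite right endpoint, while a component of the other has a finite left endpoint. Choose $s$ so that these two components overlap slightly in \eqref{eq:sets}. The overlap is a component of the intersection, and its length takes uncountably many values as $s$ varies in $\cD$. This is impossible, since $\cO_p$ has countably many components.

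If neither set is $\R$, then each has a component with a finite endpoint, and by the preceding paragraph all these endpoints are on the same side. We conclude that either one of $\cO_a,\cO_q$ is $\R$, or both are half-lines pointing in the same direction.

\subsection{A differential identity}

Regard $F=\ln p$, $G=\ln q$, and $A=\ln a$ as Schwartz distributions on $\cO_p$, $\cO_q$, and $\cO_a$. Taking logarithms in \eqref{eq:FE} and differentiating in $y$ gives, for $s\in\cD_+$,
\begin{equation}\label{eq:first}
\tau_{t(s)}F'=A'+\tau_sG'\quad\text{on }\cO_p+t(s).
\end{equation}

Let $\cE\subseteq\cD_+$. A subset of the plane has at most countably many isolated points. Hence, for all but countably many $s\in\cE$, there are $s_j\in\cE\setminus\{s\}$ with $(s_j,t(s_j))\to(s,t(s))$. Let $\ell_j$ be the length of the vector $(s_j-s,\,t(s_j)-t(s))$. Along a subsequence, this vector divided by $\ell_j$ converges to a unit vector $(\delta,\eta)$.

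A compact subset of $\cO_p+t(s)$ lies in $\cO_p+t(s_j)$ for large $j$. We may therefore subtract \eqref{eq:first} at $s$ from \eqref{eq:first} at $s_j$, apply the result to a test function supported in $\cO_p+t(s)$, and divide by $\ell_j$. The term $A'$ cancels, and in the limit
\begin{equation}\label{eq:tangent}
\eta\,\tau_{t(s)}F''=\delta\,\tau_sG''\quad\text{on }\cO_p+t(s).
\end{equation}

We record two consequences, obtained by applying \eqref{eq:tangent} to each level set of $x$ or of $t$.
\begin{enumerate}
\item[(a)] If $x$ takes countably many values on $\cE$, then $A''=0$ on $\cO_a\cap(\cO_q+s)$ for all but countably many $s\in\cE$. Indeed, on a level set of $x$ we have $\delta=\eta\ne0$, and we compare \eqref{eq:tangent} with the derivative of \eqref{eq:first}.
\item[(b)] If $t$ takes countably many values on $\cE$, then $G''=0$ on $(\cO_a-s)\cap\cO_q$ for all but countably many $s\in\cE$. Indeed, on a level set of $t$ we have $\eta=0$ and $\delta\ne0$.
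\end{enumerate}

\subsection{The four cases}

In each case below, the intersection in \eqref{eq:sets} is never empty, so $\cD_+=\cD$.

\emph{Case 1: $\cO_a=\R$ and $\cO_q\ne\R$.} By \eqref{eq:sets}, $\cO_p+x(s)=\cO_q$. The shift $x(s)$ must send a fixed finite endpoint of a component of $\cO_p$ to one of the countably many endpoints of components of $\cO_q$. So $x$ takes countably many values. By (a), $A''=0$ on $\cO_q+s$ for a dense set of $s$, hence on $\R$. Then $a$ is log-affine, which is excluded.

\emph{Case 2: $\cO_q=\R$ and $\cO_a\ne\R$.} Now $\cO_p+t(s)=\cO_a$, so $t$ takes countably many values. By (b), $G''=0$ on $\R$. This is impossible, because $q$ is integrable.

\emph{Case 3: $\cO_a$ and $\cO_q$ are half-lines.} The hypotheses are preserved if we reflect all three functions, or translate each of them separately. So we may assume that $\cO_a=\cO_q=\cO_p=(0,\infty)$. Then \eqref{eq:sets} gives $t(s)=\max\{s,0\}$. Applying (a) to $s>0$ and (b) to $s<0$, we obtain
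\begin{equation}\label{eq:halfline}
a(y)=Ke^{\theta y},\qquad q(y)=K'e^{-ly},\qquad y>0,
\end{equation}
with $K,K',l>0$.

It remains to determine $p$, and to show that $q$ vanishes on $(-\infty,0)$. For positive $s\in\cD$, equation \eqref{eq:FE} reads
\begin{equation}\label{eq:FEplus}
a(w+s)\,q(w)=\beta(s)\,p(w).
\end{equation}
Taking $w>0$ shows that $\beta(s)=K''e^{\theta s}$ for a constant $K''>0$. Taking $w>-s$ and letting $s\to\infty$ then shows that
\begin{equation}\label{eq:tilt}
p(w)=(K/K'')\,e^{\theta w}q(w),\qquad w\in\R .
\end{equation}
Let $\mathcal N=\{y<0:a(y)\ne Ke^{\theta y}\}$. By \eqref{eq:FEplus}, \eqref{eq:tilt}, and Fubini's theorem, $q(w)=0$ for almost every pair $(w,y)$ with $w<y$ and $y\in\mathcal N$. Since $0\notin\cO_a$, the set $\mathcal N$ has positive measure in every interval $(-\epsilon,0)$. Hence $q=0$ on $(-\infty,0)$. By \eqref{eq:halfline} and \eqref{eq:tilt}, both $q$ and $p$ are exponential PDFs, as in \eqref{eq:Ex}.

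\emph{Case 4: $\cO_a=\cO_q=\R$.} Then $\cO_p=\R$. Neither $F''$ nor $G''$ is zero, because $p$ and $q$ are integrable. Therefore both $\delta$ and $\eta$ are nonzero in \eqref{eq:tangent}. So there is a set $\cE$, containing all but countably many points of $\cD$, such that $G''$ is a nonzero multiple of $\tau_{x(s)}F''$ for every $s\in\cE$.

Choose a test function $g$ with $\langle F'',g\rangle=1$, and put $\chi(u)=\langle\tau_uF'',g\rangle$, a smooth function of $u$. The set
\begin{equation}
\mathcal G=\{u\in\R:\ \tau_uF''=\chi(u)F''\}
\end{equation}
is closed. It consists of those $u$ for which $\tau_uF''$ is a multiple of $F''$, so it is a subgroup of $\R$, and it contains $x(s)-x(s')$ for all $s,s'\in\cE$.

If $\mathcal G\ne\R$, then $\mathcal G$ is countable, and $x$ takes countably many values on $\cE$. By (a), $a$ is log-affine, which is excluded. So $\mathcal G=\R$. Differentiating $\tau_uF''=\chi(u)F''$ at $u=0$ gives $F'''=\omega F''$ with $\omega=-\chi'(0)$. Thus
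\begin{equation}
F''(y)=c_1e^{\omega y},\qquad G''(y)=c_2e^{\omega y},\qquad c_1c_2\ne0 .
\end{equation}

If $\omega=0$, then $p$ and $q$ are Gaussian, as in \eqref{eq:G}. If $\omega\ne0$, then, for some constants $k$ and $c_0$,
\begin{equation}
F(y)=c_1\omega^{-2}e^{\omega y}+k\omega y+c_0 .
\end{equation}
Integrability of $p$ forces $c_1<0$ and $k>0$. Hence $\omega Z+z_0\sim p_k$ in the family \eqref{eq:LG}, for a suitable $z_0$. The same argument applies to $q$, with the same $\omega$. This completes the proof.\hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:wz}}\label{app:wz}

We first prove achievability when the encoder does not know $S^n$. Take independent Poisson processes $\Phi_m$, $m\in\cM$, as in Section~\ref{sec:sufficient}. The encoder scores all their points with the PDF $u\mapsto p_{k-l}^{\times n}(Y^n-u)$. Let $U^n$ be the first coordinate of the point of smallest score. The encoder sends the index $M$ of the process containing that point. The decoder scores the points of $\Phi_M$ with $u\mapsto b^{\times n}(S^n-u)$, finds the best point $\hat U^n$, and outputs
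\begin{equation}
\hat Y_i=\hat U_i+t_\gamma(S_i-\hat U_i).
\end{equation}

The encoder's smallest score is $\Xi/|\cM|$, where $\Xi$ is exponential of mean one. The sequence $V^n=Y^n-U^n$ is i.i.d.\ with PDF $p_{k-l}$, and $V^n$, $\Xi$, and $(S^n,W^n)$ are independent. Put $T_i=S_i-U_i=V_i-W_i$ and $Z_i=V_i-t_\gamma(T_i)$. By Lemma~\ref{lem:family}, $Z^n$ is i.i.d.\ with PDF $p_k$. If $\hat U^n=U^n$, then $Y^n-\hat Y^n=Z^n$. By the law of large numbers, \eqref{eq:excess} therefore holds once $\mathbb P\{\hat U^n\ne U^n\}\to0$.

The decoder gives the encoder's point the score $\zeta=\Xi e^{\imath}/|\cM|$, with $\imath$ as in \eqref{eq:density}. Condition on $S^n$, $W^n$, $M$, and that point. The remaining points of $\Phi_M$ form a Poisson process with Lebesgue intensity restricted to the region of larger encoder score. So the expected number of them with decoder score at most $\zeta$ is at most $\zeta$. Hence
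\begin{equation}
\mathbb P\{\hat U^n\ne U^n\}\le\E\bigl[\min\{1,e^{\imath}/|\cM|\}\bigr],
\end{equation}
which tends to zero at every rate above $h_l-h_k$. Fixing the Poisson processes gives a deterministic code.

For the converse, let the encoder know $S^n$ as well. Given $S^n$, the decoder has at most $|\cM|$ possible outputs. To meet the distortion level, $W^n$ must then lie in one of $|\cM|$ translates of the set
\begin{equation}
\Bigl\{z^n:\ \sum_{i=1}^n\rho(z_i)\le n(\mu_k+\delta)\Bigr\}.
\end{equation}
On this set $p_k^{\times n}\ge e^{-n(h_k+k\delta)}$, so its volume is at most $e^{n(h_k+k\delta)}$. With probability tending to one, $p_l^{\times n}(W^n)\le e^{-n(h_l-\delta)}$. The probability of meeting the distortion level is thus at most
\begin{equation}
|\cM|\,e^{-n(h_l-h_k-(k+1)\delta)}+o(1).
\end{equation}
Since $\delta>0$ is arbitrary, no rate below $h_l-h_k$ is achievable.\hfill\IEEEQED

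\end{document}
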